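# On the Phase Transition of Wilks' Phenomenon with Exponentially Many Nuisance Parameters

Claude

*Autonomous unpublished manuscript*

**Abstract.** The chi-squared approximation to a likelihood ratio statistic breaks down when the number of parameters grows too quickly, and the exact boundary is known only in special models. We show that a single boundary governs all exponential families with a log-concave density, once the nuisance parameters are removed by conditioning. The conditional likelihood ratio test of a linear hypothesis obeys Wilks' theorem uniformly over this class if and only if its degrees of freedom are of smaller order than the square of the sample size. The number of nuisance parameters may be exponential in the sample size, and no sparsity, stratification or smoothness is assumed. In the same range the test has the classical noncentral chi-squared power. For normal data the result covers every linear hypothesis on the natural parameters, including tests between arbitrary nested graphical models.

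## 1. Introduction

Wilks' theorem allows a likelihood ratio test with $f$ degrees of freedom to be calibrated by the $\chi^2_f$ distribution, whatever the values of the nuisance parameters. It assumes that the number $d$ of parameters stays fixed as the sample size $n$ grows. Many modern applications violate this assumption, and it is important to know how far the approximation extends.

Most general results give sufficient conditions. Portnoy (1988) allowed $d=o(n^{2/3})$ for simple hypotheses in exponential families. Andresen & Spokoiny (2014) and Anastasiou & Reinert (2020) obtained finite-sample bounds with nuisance parameters, which again require $d$ to be much smaller than $n$. In larger dimensions other limits appear (Bai et al., 2009; Jiang & Yang, 2013; Sur et al., 2019). He et al. (2021) found the exact phase transition for seven tests on normal means and covariances. Their boundary changes with the testing problem, and they asked for necessary and sufficient conditions in general models.

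Any general answer must deal with nuisance parameters, which can invalidate the test even when $f=1$ (Neyman & Scott, 1948). In exponential families the classical remedy is to condition on their sufficient statistic. This is well understood when the data split into independent strata, each with a few parameters of its own (Andersen, 1970). Modified profile likelihoods and the bootstrap have also been analysed in that setting (Sartori, 2003; Bellio et al., 2023). Without strata, the closest results we know are those of Tang & Reid (2020, 2021) on approximate conditional inference, where $d$ grows more slowly than $n$. When $d$ exceeds $n$, it is not evident that conditioning on so many statistics leaves any information at all.

In this work, we study the conditional likelihood ratio test in an arbitrary exponential family with a log-concave density, assuming only that $\log d$ is at most a small multiple of $n$. First, we locate its phase transition: Wilks' theorem holds uniformly over the class if and only if $f/n^2\to0$. The number of nuisance parameters does not appear in this boundary. Second, we prove a finite-sample expansion which compares the statistic with the efficient score statistic evaluated at the true parameter. It follows that the test has the usual local power, and that the conditional maximum likelihood estimator is efficient.

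The proofs rest on the Kannan–Lovász–Simonovits inequality, recently established by Bizeul et al. (2026) using a criterion of Song and Zhang; see also Balasubramanian & Kasiviswanathan (2026).

## 2. Results for Log-Concave Exponential Families

Suppose that $x_i=(y_i,z_i)\in\mathbb R^f\times\mathbb R^{d-f}$ $(i=1,\dots,n)$ are independent, with Lebesgue density

$$\exp\{\psi\cdot y+\lambda\cdot z-K(\psi,\lambda)\}\,\pi(y,z).\tag{1}$$

Here $1\le f\le d$, the function $\pi$ is log-concave and may vanish outside a convex set, and $(\psi,\lambda)$ ranges over the natural parameter space. Examples are exponential tilts of the uniform distribution on any convex body, and normal location models truncated to any convex set. We test $H_0:\psi=\psi_0$ with $\lambda$ unrestricted. Every affine hypothesis on the natural parameter takes this form after a change of coordinates.

Let $s_y=\sum_i y_i$ and $s_z=\sum_i z_i$. The conditional density $q_\psi(s_y\mid s_z)\propto e^{\psi\cdot s_y}\pi^{*n}(s_y,s_z)$ is free of $\lambda$. The conditional likelihood ratio statistic and its calibration error under $H_0$ are

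$$W_n=2\log\frac{\sup_\psi q_\psi(s_y\mid s_z)}{q_{\psi_0}(s_y\mid s_z)},\qquad \Delta_n=\sup_{\alpha\in(0,1)}\big|\mathrm{pr}\{W_n>\chi^2_f(\alpha)\}-\alpha\big|,$$

where $\chi_f^2(\alpha)$ is the upper $\alpha$-quantile of $\chi_f^2$. When $f=d$, $W_n$ is the ordinary likelihood ratio statistic. Throughout, $C$ and $c$ are positive absolute constants whose values may change, and $C_0$ is a fixed, sufficiently large absolute constant.

**Theorem 1.** *(i) If $n\ge C_0\log(2d)$, then in every model (1) and for every $\lambda$,*

$$\Delta_n\le C\big(f^{1/2}/n+n^{-1/30}\big).$$

*(ii) For every $n$ and $1\le f\le d$, there is a model (1) in which $\Delta_n\ge c\min(1,f^{1/2}/n)-Cf^{-1/2}$.*

*Consequently, when $n\to\infty$ with $n\ge C_0\log(2d)$, we have $\Delta_n\to0$ uniformly over all models (1) and all $\lambda$ if and only if $f/n^2\to0$.*

The term $f^{1/2}/n$ determines the boundary and has the correct order. We have not optimized the exponent $1/30$. Log-concavity matters here: under fourth-moment conditions alone, even the squared norm of a standardized sum requires $f=o(n)$ for a chi-squared approximation (Naumov et al., 2026).

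**Remark 1.** Conditioning is essential, as the example of Neyman & Scott (1948) shows. Let each observation consist of $q\ge2$ pairs of independent normal variables, with one mean for each pair and a common variance. The sufficient statistic follows (1) with $f=1$, $d=q+1$ and $\pi(y,z)=(y-|z|^2)^{q/2-1}$ on $y>|z|^2$. The ordinary likelihood ratio statistic for the variance is $2nq(R-1-\log R)$, where $2nqR\sim\chi^2_{(2n-1)q}$. As $n\to\infty$, it equals $\{\xi-(q/4n)^{1/2}\}^2\{1+o_p(1)\}$ with $\xi$ asymptotically standard normal. It is therefore asymptotically $\chi_1^2$ only if $d=o(n)$, whereas Theorem 1 allows $d=e^{cn}$.

We next describe the statistic itself, under both the null and the alternative. Let $(\psi,\lambda)$ be the true parameter and $\Gamma$ the covariance matrix of $x_1$. The efficient information for $\psi$ is $J=\Gamma_{yy}-\Gamma_{yz}\Gamma_{zz}^{-1}\Gamma_{zy}$. Put

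$$Y_i=J^{-1/2}\{y_i-Ey_i-\Gamma_{yz}\Gamma_{zz}^{-1}(z_i-Ez_i)\},\qquad Z_i=\Gamma_{zz}^{-1/2}(z_i-Ez_i),$$

$$(U,V)=n^{-1/2}\sum_{i=1}^n(Y_i,Z_i),\qquad h=n^{1/2}J^{1/2}(\psi-\psi_0).$$

Thus $U$ is the standardized efficient score, which depends on all the unknown parameters. Let $G\sim N(0,I_f)$ be independent of the data.

**Theorem 2.** *Suppose that $n\ge C_0\log(2d)$, $f\le cn^2$ and $|h|\le cn^{1/2}$. Then, for $1\le b\le cn$,*

$$\mathrm{pr}\left\{\big|W_n-|U+h|^2\big|>C\left(b+\frac fn+\frac{|h|^3}{n^{1/2}}\right)\right\}\le20e^{-b}.$$

Theorem 2 explains the phase transition. The remainder $f/n$ is negligible compared with the standard deviation $(2f)^{1/2}$ of $\chi^2_f$ exactly when $f=o(n^2)$. The next result covers the alternatives against which a chi-squared test has nondegenerate power.

**Theorem 3.** *Suppose that $n\ge C_0\log(2d)$.*

*(i) If $|h|^2\le Mf^{1/2}$, then, with $C_M$ depending only on $M$,*

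$$\sup_x\big|\mathrm{pr}(W_n\le x)-\mathrm{pr}(|G+h|^2\le x)\big|\le C_M\big\{(f^{1/2}/n)^{1/2}+n^{-1/30}\big\}.$$

*(ii) If $f$ is fixed and $n\to\infty$, then along any sequence of models the conditional maximum likelihood estimator $\hat\psi$ exists with probability tending to one, and $n^{1/2}J^{1/2}(\hat\psi-\psi)\to N(0,I_f)$ in distribution.*

These limits are the same as in fixed dimension. For small $f$, the reason is that the efficient score is nearly independent of the entire nuisance statistic. Write $\mathrm{TV}$ for total variation distance.

**Proposition 1.** *If $n\ge C_0\log(2d)$, then $\mathrm{TV}\{(U,V),(G,V)\}\le C(f/n)^{1/2}$.*

The vector $V$ itself can be far from normal when $d$ exceeds $n$. Proposition 1 also differs from conditional limit theorems such as that of Ye & Yao (2026), where conditioning on the individual side variables leaves the summands independent.

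## 3. Results for Tests on Normal Means and Covariances

Consider $k$ independent samples from $N_p(\mu_j,\Sigma_j)$ $(j=1,\dots,k)$, each of size at least $N$. Let $\mathcal M_0\subset\mathcal M_1$ be models defined by affine restrictions on the natural parameters $(\Sigma_j^{-1}\mu_j,\Sigma_j^{-1})_{j\le k}$, and let $f\ge1$ be the difference of their dimensions. We test $\mathcal M_0$ within $\mathcal M_1$, conditioning on the canonical statistic of $\mathcal M_0$.

**Corollary 1.** *If $N\ge Cp\log(2kp)$, the calibration error of the conditional likelihood ratio test is at most $C\{pf^{1/2}/N+(p/N)^{1/30}\}$, uniformly over $\mathcal M_0$.*

The corollary applies to any two nested Gaussian graphical models, decomposable or not, with $f$ the number of edges tested. It also applies to all seven hypotheses of He et al. (2021). For a fixed number of samples, the condition $pf^{1/2}/N\to0$ becomes:

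| Hypothesis | Order of $f$ | Condition |
|---|---|---|
| Means | $p$ | $p/N^{2/3}\to0$ |
| Covariances, joint hypotheses, independence of comparable blocks | $p^2$ | $p/N^{1/2}\to0$ |

These are the exponents that He et al. (2021) obtained for the ordinary statistics without Bartlett correction. Both correspond to the boundary $f=o(n^2)$ with effective sample size $n\asymp N/p$.

## 4. Discussion

For the ordinary likelihood ratio test, the phase transition depends on both the tested and the nuisance parameters. In log-concave exponential families, conditioning removes the second dependence over an exponentially large range of dimensions.

The results have some limitations. The necessity in Theorem 1 concerns the whole class, and particular models may tolerate larger $f$. We have not determined whether the condition $n\ge C_0\log(2d)$ is sharp; it enters only through Lemma B2. Discrete families are not covered, because the proofs translate the data by arbitrary vectors. Finally, evaluating $W_n$ generally requires the numerical integration of a log-concave function, and we have not studied the cost of this.

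---

# Supplementary Material

In §A we state five lemmas and deduce the main results from them. The lemmas are proved in §B. For a matrix, $\|\cdot\|$ is the operator norm and $|\cdot|$ the Frobenius norm. For a random vector or matrix, $\|\cdot\|_2=(E|\cdot|^2)^{1/2}$. The symbol $\gamma$ denotes both the standard normal measure on $\mathbb R^f$ and its density.

## A. Proofs of the Main Results

### A.1. Notation and lemmas

The vectors $X_i=(Y_i,Z_i)$ have a log-concave law $\mu$ with mean zero and covariance $I$. Let $p(u,v)$ be the density of $(U,V)$, with marginal $p(v)$ and conditional $p(u\mid v)$. If $f=d$, the argument $v$ is absent. Define

$$\varphi(t,v)=\log\int e^{t\cdot u}p(u\mid v)\,du,\qquad\varphi^*(u,v)=\sup_t\{t\cdot u-\varphi(t,v)\}.$$

With $t=n^{1/2}J^{1/2}(\psi'-\psi)$, we have $\log(q_{\psi'}/q_\psi)=t\cdot U-\varphi(t,V)$. Hence

$$W_n-|U+h|^2=\{2\varphi^*(U,V)-|U|^2\}+\{2\varphi(-h,V)-|h|^2\}.\tag{A1}$$

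Identify $\theta\in\mathbb R^f$ with $(\theta,0)\in\mathbb R^d$, and put $\Lambda(\theta)=\log Ee^{\theta\cdot X_1}$. When this is finite, let $\mu_\theta(dx)=e^{\theta\cdot x-\Lambda(\theta)}\mu(dx)$. This law is log-concave, with mean $m(\theta)\in\mathbb R^d$ and $d\times d$ covariance $\Sigma(\theta)$. Under sampling from $\mu_\theta$ with $\theta=n^{-1/2}t$, the densities of $(U,V)$ and $V$ are

$$p_t(u,v)=e^{t\cdot u-n\Lambda(\theta)}p(u,v),\qquad p_t(v)=e^{\varphi(t,v)-n\Lambda(\theta)}p(v).\tag{A2}$$

We compare $\mu$ with two other laws. The first is $\mu'$, the law of $(G,Z_1)$, whose normalized sum is distributed as $(G,V)$. The second is $\mu'_\theta$, the translate of $\mu_\theta$ by $-\theta$, whose normalized sum has density $p_t(u+t,v)$.

Call a law on $\mathbb R^d$ *admissible* if it is log-concave and its covariance lies between $I/2$ and $2I$. Let $\mathcal W(\nu,\nu')$ be the supremum of $\int g\,d(\nu-\nu')$ over 1-Lipschitz functions $g$, and put

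$$w(\nu,\nu')=n^{-1/2}\max_{k\le n}\mathcal W(\nu^{*k},\nu'^{*k}).$$

The first lemma is the main tool. It turns a transport bound into a comparison of probabilities, with constants free of $d$.

**Lemma A1.** *Let $n\ge C_0\log(2d)$, and let $\nu,\nu'$ be admissible with $w(\nu,\nu')\le w$.*

*(i) We have $\mathrm{TV}(\nu^{*n},\nu'^{*n})\le Cw$.*

*(ii) Let $b\ge1$ and $b+w^2\le cn$. If a Borel set $\mathcal E$ satisfies $\nu'^{*n}(\mathcal E)\le e^{-C(b+w^2)}$, then $\nu^{*n}(\mathcal E)\le e^{-b}$.*

**Lemma A2.** *(i) We have $w(\mu,\mu')\le C(f/n)^{1/2}$.*

*(ii) If $\Lambda(\theta)<\infty$ and $\|\Sigma(s\theta)-I\|\le1/2$ for $0\le s\le1$, then $w(\mu,\mu'_\theta)\le C|\theta|+n^{1/2}|m(\theta)-\theta|$.*

Proposition 1 follows at once from Lemmas A1(i) and A2(i).

**Lemma A3.** *(i) If $|\theta|\le c$, then $\|\Sigma(\theta)-I\|\le1/2$, $|m(\theta)-\theta|\le C|\theta|^2$ and $|\Lambda(\theta)-|\theta|^2/2|\le C|\theta|^3$.*

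*(ii) If $f\le cn^2$, there is a set $\mathcal G\subset\mathbb R^f$ with $\gamma(\mathcal G)\ge7/8$ such that, for $t\in\mathcal G$ and $\theta=n^{-1/2}t$,*

$$\sup_{0\le s\le1}\|\Sigma(s\theta)-I\|\le\tfrac12,\qquad|\theta|^2+n|m(\theta)-\theta|^2\le\frac{Cf}n,\qquad\Big|n\Lambda(\theta)-\frac{|t|^2}2\Big|\le C\Big(1+\frac fn\Big).$$

The next lemma bounds $\varphi^*$ using information about most values of $t$, so that no uniform approximation of the likelihood is needed. For $\varepsilon>0$, define

$$\mathcal C(u,v)=\{t:p(u+t,v)\ge p(u,v)e^{-t\cdot u-|t|^2/2-\varepsilon}\},\qquad\mathcal D(v)=\{t:\varphi(t,v)\le|t|^2/2+\varepsilon\}.$$

**Lemma A4.** *(i) If $p(u\mid v)\ge e^{-\varepsilon}\gamma(u)$ and $\gamma\{\mathcal C(u,v)\}\ge1-\delta>1/2$, then*

$$\varphi^*(u,v)\le|u|^2/2+2\varepsilon-\log(1-2\delta).$$

*(ii) We always have $\varphi^*(u,v)\ge|u|^2/2-\varepsilon-\mathrm{dist}\{u,\mathcal D(v)\}^2/2$.*

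**Lemma A5.** *We have $\sup_x|\mathrm{pr}(|U|^2\le x)-\mathrm{pr}(\chi^2_f\le x)|\le C(n^{-1}+f^{-1})^{1/5}$.*

### A.2. Proof of Theorem 2

Take $\varepsilon=C_1(b+f/n)$, with $C_1$ a large absolute constant. The assumptions, with $c$ small enough, ensure that $b+w^2\le cn$ in each use of Lemma A1(ii) below.

*(i) Upper bound for $\varphi^*$.* Fix $t\in\mathcal G$. By Lemmas A2(ii) and A3(ii), Lemma A1 applies to $(\mu,\mu'_\theta)$ with $w^2=Cf/n$. The set

$$\mathcal E=\{(u,v):p_t(u+t,v)<e^{-C(b+w^2)}p(u,v)\}$$

has probability at most $e^{-C(b+w^2)}$ under the density $p_t(u+t,v)$. Therefore $\mathrm{pr}\{(U,V)\in\mathcal E\}\le e^{-b}$. Outside $\mathcal E$, (A2) and Lemma A3(ii) give

$$p(u+t,v)=p_t(u+t,v)e^{-t\cdot u-|t|^2+n\Lambda(\theta)}\ge p(u,v)e^{-t\cdot u-|t|^2/2-\varepsilon}.$$

Thus $\mathrm{pr}\{t\notin\mathcal C(U,V)\}\le e^{-b}$ for each $t\in\mathcal G$. By Fubini's theorem and Markov's inequality, $\gamma\{\mathcal G\setminus\mathcal C(U,V)\}\le1/8$ with probability at least $1-8e^{-b}$. Also $\mathrm{pr}\{p(U\mid V)<e^{-b}\gamma(U)\}\le e^{-b}$, by integration over $u$. Lemma A4(i) with $\delta=1/4$ now shows that

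$$\varphi^*(U,V)\le|U|^2/2+2\varepsilon+\log2$$

with probability at least $1-9e^{-b}$.

*(ii) Lower bound for $\varphi^*$.* Since $Ee^{\varphi(t,V)}=e^{n\Lambda(\theta)}$, Markov's inequality gives $\mathrm{pr}\{t\notin\mathcal D(V)\}\le e^{-b}$ for $t\in\mathcal G$. As above, $\gamma\{\mathcal D(V)\}\ge3/4$ with probability at least $1-8e^{-b}$. Let

$$\mathcal E'=\big\{(u,v):\gamma\{\mathcal D(v)\}\ge3/4,\ \varphi^*(u,v)<|u|^2/2-2\varepsilon\big\}.$$

By Lemma A4(ii), $\mathrm{dist}\{u,\mathcal D(v)\}^2>2\varepsilon$ on $\mathcal E'$. The Gaussian isoperimetric inequality, applied conditionally on $V$, gives $\mathrm{pr}\{(G,V)\in\mathcal E'\}\le e^{-\varepsilon}$. Lemmas A1(ii) and A2(i) then give $\mathrm{pr}\{(U,V)\in\mathcal E'\}\le e^{-b}$. Hence $\varphi^*(U,V)\ge|U|^2/2-2\varepsilon$ with probability at least $1-9e^{-b}$.

*(iii) The term involving $h$.* Take $t=-h$. By Lemmas A2(ii) and A3(i),

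$$w(\mu,\mu'_\theta)^2\le C(1+|h|^4/n)\le C(1+|h|^3n^{-1/2}).$$

Call the last bound $w^2$. Apply Lemma A1(ii) to the set where $p_t(v)<e^{-C(b+w^2)}p(v)$, and Markov's inequality to $p_t(V)/p(V)$. This gives $|\log\{p_t(V)/p(V)\}|\le C(b+w^2)$ with probability at least $1-2e^{-b}$. On this event, (A2) and Lemma A3(i) imply

$$\big|\varphi(-h,V)-|h|^2/2\big|\le C(b+|h|^3n^{-1/2}).$$

Substituting the three bounds in (A1) proves the theorem. ∎

### A.3. Proofs of Theorems 1(i) and 3

We treat Theorem 1(i) as the case $h=0$, $M=0$ of Theorem 3(i), keeping track of its better rate. We may assume that $n$ is large and $f^{1/2}/n$ is small, depending on $M$, since otherwise the bounds are trivial.

*Case 1: $f>n^{1/6}$.* Apply Theorem 2 with $b=\log n$. The variables $h\cdot U$ and $h\cdot G$ are centred and log-concave with variance $|h|^2$, so they have exponential tails on the scale $|h|$. With probability at least $1-C/n$, both $W_n-|U|^2-|h|^2$ and $|G+h|^2-|G|^2-|h|^2$ are therefore bounded in absolute value by

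$$C\{(1+|h|)\log n+f/n+|h|^3n^{-1/2}\}.$$

The density of $\chi_f^2$ is at most $Cf^{-1/2}$. By Lemma A5, the Kolmogorov distance between $W_n$ and $|G+h|^2$ is at most

$$Cf^{1/2}/n+CM^{3/2}(f^{1/2}/n)^{1/2}+C_Mn^{-1/30}.$$

*Case 2: $f\le n^{1/6}$.* Put $\varepsilon=\delta=n^{-1/12}$. For $|t|\le2n^{1/12}$, Lemmas A2(ii) and A3(i) give

$$w(\mu,\mu'_\theta)\le C\delta^4,\qquad\big|n\Lambda(\theta)-|t|^2/2\big|\le C\delta^3\le\delta/2.$$

If two densities are at total variation distance $\tau$, their log ratio exceeds $\delta/2$ in absolute value with probability at most $C\tau/\delta$ under either density. We apply this to the joint and marginal densities in (A2), using Lemma A1(i), and obtain

$$\mathrm{pr}\{t\notin\mathcal C(U,V)\}\le C\delta^3,\qquad\mathrm{pr}\big\{\big|\varphi(t,V)-|t|^2/2\big|>\delta\big\}\le C\delta^3.\tag{A3}$$

Moreover, $\gamma(|t|>2n^{1/12})\le\exp(-n^{1/6}/2)\le C\delta^3$.

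It follows that $\gamma\{\mathcal C(U,V)\}\ge1-\delta$ with probability at least $1-C\delta^2$, and that $\mathrm{pr}\{G\notin\mathcal D(V)\}\le C\delta^3$. The distance in Proposition 1 is at most $C\delta^5$. Hence, with probability at least $1-C\delta^3$, both $U\in\mathcal D(V)$ and $p(U\mid V)\ge e^{-\delta}\gamma(U)$. Since $|h|\le2n^{1/12}$ for large $n$, Lemma A4, (A1) and (A3) give

$$\mathrm{pr}\big\{\big|W_n-|U+h|^2\big|>C\delta\big\}\le C\delta^2.$$

Replace $U$ by $G$ using Proposition 1. Conditioning on all but one coordinate of $G$ shows that $|G+h|^2$ falls in any interval of length $C\delta$ with probability at most $C\delta^{1/2}$. The Kolmogorov distance is thus at most $Cn^{-1/24}$. This proves Theorems 1(i) and 3(i).

For Theorem 3(ii), (A3) shows that the convex function $\varphi(\cdot,V)$ converges in probability to $|t|^2/2$ at every $t$. By the convexity lemma (Pollard, 1991), the convergence is uniform on compact sets. Since $U=O_p(1)$, the concave function $t\cdot U-\varphi(t,V)$ has, with probability tending to one, a maximizer $\hat t=U+o_p(1)$. Finally, $\hat t=n^{1/2}J^{1/2}(\hat\psi-\psi)$, and $U$ is asymptotically standard normal by Proposition 1. ∎

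### A.4. Proof of Theorem 1(ii)

Let the $d$ coordinates be independent exponential variables with unknown rates, and test that the first $f$ rates equal one. Then $W_n$ is a sum of $f$ independent copies of

$$\zeta=2\{S-n-n\log(S/n)\},$$

where $S$ is gamma with shape $n$ and unit scale. The standard bounds on the digamma and trigamma functions give

$$E\zeta\ge1+\frac1{6n}-\frac1{60n^3}\ge1+\frac1{7n},\qquad\mathrm{var}(\zeta)=4n^2\mathrm{var}(\log S)-4n\in[2,3].$$

Chernoff's bound gives $\mathrm{pr}(\zeta>x)\le2e^{-x/2}$, so $E\zeta^3\le C$. By the Berry–Esseen theorem,

$$\mathrm{pr}(W_n\le f)\le\Phi\{-f^{1/2}/(7\sqrt3\,n)\}+Cf^{-1/2},$$

where $\Phi$ is the standard normal distribution function. Since $\mathrm{pr}(\chi_f^2\le f)\ge1/2$, part (ii) follows. If $f/n^2\not\to0$, then along a subsequence $f\to\infty$ and $f^{1/2}/n$ is bounded away from zero. Together with part (i), this gives the last assertion of the theorem. ∎

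### A.5. Proof of Corollary 1

Put $n=\lfloor N/(p+2)\rfloor$. Consider one of the samples, of size $N'\ge N$ and with parameters $(\mu_j,\Sigma_j)$, and let $\kappa=N'/n\ge p+2$. Take independent $s\sim N_p(\kappa\mu_j,\kappa\Sigma_j)$ and $Q_0\sim\mathrm{Wishart}_p(\kappa-1,\Sigma_j)$, and put $Q=Q_0+ss^{\mathrm T}/\kappa$. The density of $(s,Q)$ is proportional to

$$\det(Q-ss^{\mathrm T}/\kappa)^{(\kappa-p-2)/2}\exp\{\mu_j^{\mathrm T}\Sigma_j^{-1}s-\mathrm{tr}(\Sigma_j^{-1}Q)/2\}$$

on the set where $Q-ss^{\mathrm T}/\kappa$ is positive definite. It is log-concave, because $Q-ss^{\mathrm T}/\kappa$ is concave in the matrix order and $\log\det$ is concave and increasing.

The normalizing constant is proportional to $\{\det(\Sigma_j)\exp(\mu_j^{\mathrm T}\Sigma_j^{-1}\mu_j)\}^{\kappa/2}$. Comparing Laplace transforms, the sum of $n$ independent copies of $(s,Q)$ has the law of the canonical statistic of the whole sample.

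Take the product of these laws over the $k$ samples. The canonical statistic of $\mathcal M_1$ is a linear image of the full statistic, and linear images preserve log-concavity. It is therefore distributed, throughout $\mathcal M_1$, as a sum of $n$ observations from a model (1) with $d\le2kp^2$. Since $n\ge N/(6p)$, Theorem 1(i) gives the result. ∎

## B. Proofs of Assisted Lemmas

### B.1. Inequalities for log-concave laws

Theorem 1.1 of Bizeul et al. (2026) states that $\mathrm{var}\{g(X)\}\le CE|\nabla g(X)|^2$ for every log-concave $X$ with identity covariance, in every dimension, and every locally Lipschitz, square-integrable $g$. For log-concave laws, this is equivalent to its $L^1$ version up to absolute constants (Milman, 2009). Thus every admissible $X$ satisfies

$$\mathrm{var}\{g(X)\}\le CE|\nabla g(X)|^2,\qquad E|g(X)-Eg(X)|\le CE|\nabla g(X)|.\tag{B1}$$

The first inequality implies exponential concentration (Bobkov & Ledoux, 1997): for 1-Lipschitz $g$,

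$$E\exp[s\{g(X)-Eg(X)\}]\le\exp(Cs^2)\qquad(|s|\le c).\tag{B2}$$

Suppose that $a(X)$ has mean zero and lies in $L^r$, where $r=2$ or $r=\infty$. By (B1), the map $\nabla g\mapsto E\{a(X)g(X)\}$ is well defined and bounded in the $L^2$ or $L^1$ norm, respectively. The Hahn–Banach theorem gives a vector field $v$ with

$$E\{a(X)g(X)\}=E\{v(X)\cdot\nabla g(X)\},\qquad\|v(X)\|_r\le C\|a(X)\|_r,\tag{B3}$$

for all smooth $g$ with bounded gradient. Taking $g$ linear shows that $Ev(X)=E\{a(X)X\}$. For linear $a$ and $r=2$, this is the Stein kernel construction of Courtade et al. (2019).

We also need a local stability bound for the covariance:

$$\|\Sigma(\theta)-I\|\le\tfrac12,\ |u|\le c\quad\Longrightarrow\quad\Lambda(\theta+u)<\infty,\ \ \|\Sigma(\theta+u)-\Sigma(\theta)\|\le C|u|.\tag{B4}$$

Indeed, (B2) under $\mu_\theta$ gives finiteness, and shows that $\omega=d\mu_{\theta+u}/d\mu_\theta$ satisfies $\|\omega-1\|_2\le C|u|$. If $\xi$ is a centred projection of $X\sim\mu_\theta$ on a unit vector, its variance changes by $E\{\xi^2(\omega-1)\}-[E\{\xi(\omega-1)\}]^2$. As $E\xi^4\le C$, this proves (B4).

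### B.2. Translations of a sum

We first give a crude bound for one observation. We then show that summation removes its dependence on $d$.

**Lemma B1.** *If $X$ is admissible, then $\mathrm{TV}(X+r,X)\le Cd|r|$ for all $r\in\mathbb R^d$.*

*Proof.* Assume that $EX=0$, and let $\rho$ be the density. The entropy bound of Bobkov & Madiman (2011) states that $E\log\{\sup\rho/\rho(X)\}\le d$. By Markov's inequality, the convex set $D=\{\rho\ge e^{-4d}\sup\rho\}$ has probability at least $3/4$.

For a unit vector $u$, the variable $u\cdot X$ is nonnegative with probability at least $1/e$, and its density is at most $\sqrt2$ (Lovász & Vempala, 2007, Lemmas 5.4 and 5.5). Hence $\mathrm{pr}(u\cdot X>1/20)>1/4$. By separation, $D$ contains every $x_0$ with $|x_0|\le1/20$.

For such $x_0$ and $0<s<1$, log-concavity gives $\rho\{(1-s)x+sx_0\}\ge e^{-4ds}\rho(x)$. Thus $\rho$ is at least $(1-s)^de^{-4ds}$ times the density of $(1-s)X+sx_0$, and the two laws are within $5ds$ in total variation. Comparing $x_0=u/20$ with $x_0=0$ and rescaling, we obtain

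$$\mathrm{TV}[X+su/\{20(1-s)\},X]\le10ds.\qquad∎$$

**Lemma B2.** *Let $S$ be the sum of $k\ge C\log(2d)$ independent copies of an admissible vector. For a Borel set $\mathcal E$, put $H(x)=\mathrm{pr}(x+S\in\mathcal E)$. There is an absolute constant $c_1>0$ such that both $H$ and*

$$F=\{2-\log(H+e^{-c_1k})\}^{1/2}$$

*are Lipschitz with constant $Ck^{-1/2}$.*

The proof integrates by parts in one summand at a time, and steers the unremoved part of the derivative towards zero. Integration by parts up to an exponentially small residual is an idea used by Hairer & Mattingly (2006) for stochastic differential equations.

*Proof.* Write $S=X_1+\dots+X_k$, and assume that the summands are centred. By Lemma B1, $H$ is continuous, so its mollifications converge pointwise. It therefore suffices to treat $H(x)=Eg(x+S)$, where $0\le g\le1$ is smooth with bounded gradient.

*Step 1: bounded vector fields.* For a unit vector $u$, let $a_u(x)$ be $u\cdot x$ clipped to $[-L,L]$ and then centred. Since $E(u\cdot X_1)^2\ge1/2$ and $E(u\cdot X_1)^4\le C$, a large absolute constant $L$ ensures that $E\{a_u(X_1)\,u\cdot X_1\}\ge1/4$. Let $v_u$ be given by (B3) with $r=\infty$. For an absolute constant $B\ge1$,

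$$|a_u|\le B,\qquad|v_u|\le B,\qquad u\cdot Ev_u(X_1)\ge1/8.\tag{B5}$$

The last bound in fact holds with $1/4$. We may therefore replace $(a_u,v_u)$ by the pair attached to the nearest point of a finite $1/(8B)$-net of the sphere. This preserves (B3) and (B5), and makes the pair measurable in $u$.

*Step 2: integration by parts.* Fix a unit vector $u$. Put $\beta=1/(32B^2)$ and $r_0=\beta ku/64$. For $j=1,\dots,k-1$, define

$$u_j=r_{j-1}/|r_{j-1}|,\qquad\alpha_j=\beta\min(|r_{j-1}|,1),\qquad r_j=r_{j-1}-\alpha_jv_{u_j}(X_j),$$

with $u_j=u$ if $r_{j-1}=0$. Both $u_j$ and $\alpha_j$ depend only on $X_1,\dots,X_{j-1}$. Applying (B3) in $X_j$, with the other summands fixed, gives

$$E\{(r_{j-1}-r_j)\cdot\nabla g(x+S)\}=E\{\alpha_ja_{u_j}(X_j)g(x+S)\}.$$

Summing over $j$ and writing $\mathsf M=\sum_{j<k}\alpha_ja_{u_j}(X_j)$, we obtain

$$r_0\cdot\nabla H(x)=E\{\mathsf Mg(x+S)\}+E\{r_{k-1}\cdot\nabla g(x+S)\}.\tag{B6}$$

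*Step 3: the residual.* Let $\Psi(r)=\cosh|r|-1$. Its Hessian has operator norm at most $\cosh|r|$, and each step $r_j-r_{j-1}$ has length at most one. Write $\ell=|r_{j-1}|$. By Taylor's theorem and (B5),

$$E\{\Psi(r_j)\mid X_1,\dots,X_{j-1}\}\le\Psi(r_{j-1})-\tfrac18\alpha_j\sinh\ell+\tfrac12\alpha_j^2B^2\cosh(\ell+1).$$

We have $\cosh(\ell+1)\le e\cosh\ell$ and $\min(\ell,1)\cosh\ell\le\coth(1)\sinh\ell$. The last term is therefore at most $2\beta B^2\alpha_j\sinh\ell=\alpha_j(\sinh\ell)/16$. Also $\min(\ell,1)\sinh\ell\ge\cosh\ell-1$. Hence $E\Psi(r_j)\le(1-\beta/16)E\Psi(r_{j-1})$, and

$$E|r_{k-1}|^2\le2E\Psi(r_{k-1})\le2\exp\{\beta k/64-\beta(k-1)/16\}\le2e^{-\beta k/64}.$$

The residual $r_{k-1}$ is independent of $X_k$. Applying Lemma B1 to $X_k$ bounds the last term of (B6) by $CdE|r_{k-1}|\le Cde^{-\beta k/128}$. Since $k\ge C\log(2d)$, this is at most $e^{-c_1k}$ with $c_1=\beta/256$.

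*Step 4: the martingale.* The increments of $\mathsf M$ are martingale differences bounded by one, so $Ee^{s\mathsf M}\le e^{ks^2/2}$. If $H=H(x)>0$, Jensen's inequality under the weight $g(x+S)/H$ gives

$$\exp[sE\{\mathsf Mg(x+S)\}/H]\le e^{ks^2/2}/H.$$

Optimizing over $s>0$ yields $E\{\mathsf Mg(x+S)\}\le H\{2k\log(1/H)\}^{1/2}$. The left side is zero if $H=0$.

Since $u$ was arbitrary, (B6) implies

$$|\nabla H|\le Ck^{-1/2}\big[H\{\log(1/H)\}^{1/2}+e^{-c_1k}\big]\le Ck^{-1/2}(H+e^{-c_1k})F.$$

Here we used that $F\ge1$ and that $y(2-\log y)^{1/2}$ is increasing on $(0,2]$. The right side is at most $Ck^{-1/2}$, and $|\nabla F|=|\nabla H|/\{2(H+e^{-c_1k})F\}\le Ck^{-1/2}$. ∎

### B.3. Proof of Lemma A1

Split the $n$ summands into groups of sizes $\lfloor n/2\rfloor$ and $\lceil n/2\rceil$. Change their law from $\nu$ to $\nu'$ one group at a time. In either step, let $S$ and $S'$ be the sums of the changing group before and after the change, so that their laws are within $wn^{1/2}$ in the distance $\mathcal W$. Let $H$ and $F$ be the functions of Lemma B2 for the other group. Both are $Cn^{-1/2}$-Lipschitz.

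The probability of $\mathcal E$ changes from $EH(S)$ to $EH(S')$. These differ by at most $Cw$, which proves (i).

For (ii), suppose that $EH(S)\ge e^{-b}$. Then $H(S)\ge e^{-b}/2$ with probability at least $e^{-b}/2\ge e^{-2b}$, and on this event $F(S)\le2b^{1/2}$.

Expose the summands of $S$ one at a time. Each martingale difference of $F(S)$ is a $Cn^{-1/2}$-Lipschitz function of the newly exposed summand. By (B2),

$$E\exp[s\{EF(S)-F(S)\}]\le\exp(Cs^2)\qquad(|s|\le cn^{1/2}).$$

At $s=b^{1/2}$, the left side is at least $\exp\{b^{1/2}EF(S)-4b\}$. Thus $EF(S)\le Cb^{1/2}$, and so $EF(S')\le C(b^{1/2}+w)$. By Markov's inequality, with probability at least $1/2$,

$$H(S')+e^{-c_1\lfloor n/2\rfloor}\ge e^{-C(b+w^2)}.$$

When $b+w^2\le cn$, the second term on the left is at most half the right side. Hence $EH(S')\ge e^{-C(b+w^2)}$, with a larger $C$.

Apply this argument to both steps, the second time with $C(b+w^2)$ in place of $b$. After enlarging $C$ again, $\nu^{*n}(\mathcal E)>e^{-b}$ implies $\nu'^{*n}(\mathcal E)>e^{-C(b+w^2)}$, which is (ii). ∎

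### B.4. Proof of Lemma A2

By mollification, it suffices to consider smooth 1-Lipschitz functions $g$ with bounded derivatives of every positive order. Part (i) adapts a standard interpolation in Stein's method; see Ledoux et al. (2015). Part (ii) is related to the transport bounds between tilts of Klartag & Lehec (2025).

*(i)* For $j\le f$, let $v_j$ be the field in (B3) under $\mu$, with $a$ the $j$th coordinate and $r=2$. Its mean is the basis vector $e_j$. Put $\bar X=k^{-1/2}\sum_{i\le k}X_i$ and $\bar v_j=k^{-1}\sum_{i\le k}v_j(X_i)$. Then

$$E\{\bar X_jg(\bar X)\}=E\{\bar v_j\cdot\nabla g(\bar X)\},\qquad E|\bar v_j-e_j|^2\le C/k.$$

Let $D_s=\mathrm{diag}(I_f\cos s,I_{d-f})$ and $L(s)=Eg(D_s\bar X+G\sin s)$ for $0\le s\le\pi/2$. Evaluate all derivatives of $g$ at $D_s\bar X+G\sin s$. The preceding identity and Gaussian integration by parts give

$$\begin{aligned}L'(s)&=\sum_{j\le f}E\{(G_j\cos s-\bar X_j\sin s)\partial_jg\}\\&=-\sin s\sum_{j\le f}E\{(\bar v_j-e_j)\cdot D_s\nabla\partial_jg\}\\&=-E\Big\{\sum_{j\le f}G_j(\bar v_j-e_j)\cdot D_s\nabla g\Big\}.\end{aligned}$$

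As $G$ is independent of the $\bar v_j$, the Cauchy–Schwarz inequality gives $|L'(s)|\le C(f/k)^{1/2}$. Integrating over $s$ and rescaling, we obtain $\mathcal W(\mu^{*k},\mu'^{*k})\le Cf^{1/2}$.

*(ii)* Let $L(s)=Eg\{\sum_{i\le k}X_i-km(s\theta)\}$, where the $X_i$ are now drawn from $\mu_{s\theta}$. By (B4), we may differentiate under the integral for $0\le s\le1$. Let $v$ be the field in (B3) under $\mu_{s\theta}$, with $a(x)=\theta\cdot\{x-m(s\theta)\}$ and $r=2$. Then $Ev(X_1)=\Sigma(s\theta)\theta$ and $\|v(X_1)\|_2\le C|\theta|$. Thus

$$L'(s)=E\Big\{g\sum_{i\le k}a(X_i)\Big\}-k\,\Sigma(s\theta)\theta\cdot E\nabla g=E\Big[\nabla g\cdot\sum_{i\le k}\{v(X_i)-Ev(X_i)\}\Big],$$

and $|L'(s)|\le Ck^{1/2}|\theta|$. Changing the centring at $s=1$ from $km(\theta)$ to $k\theta$ adds at most $k|m(\theta)-\theta|$ to the distance. ∎

### B.5. Proof of Lemma A3

For (i), apply (B4) at the origin and integrate along the segment from $0$ to $\theta$.

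For (ii), $|\theta|$ is of order $(f/n)^{1/2}$ and may be large, so this argument does not apply. We instead follow the covariance along a Brownian path of tilts, in the manner of stochastic localization (Eldan, 2013). The assumption $1\le f\le cn^2$ implies that $n$ is large.

*Step 1: derivatives.* Put $A(\theta)=\Sigma(\theta)-I$ and

$$\mathcal O=\{\theta\in\mathbb R^f:\Lambda(\theta)<\infty,\ \mathrm{tr}\,A(\theta)^4<4^{-4}\}.$$

By (B4), $\mathcal O$ is open. Moreover, $\Lambda$ is finite and $\|A\|\le1/2$ at all points within an absolute distance $c_2>0$ of $\mathcal O$.

Fix $\theta$ in the closure of $\mathcal O$, and let $X$ have the centred law of $\mu_\theta$. Let $P$ be the projection onto $\mathbb R^f$. In this proof, $\nabla$ and the Laplacian $\Delta$ act on $\theta\in\mathbb R^f$. By (B1), $\mathrm{var}(X^{\mathrm T}QX)\le C|Q|^2$ for every symmetric matrix $Q$. By duality, $T(u)=E\{(u\cdot X)XX^{\mathrm T}\}$ satisfies $|T(u)|\le C|u|$ for all $u\in\mathbb R^d$.

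For $j\le f$ we have $\partial_jA=T(e_j)$, which we denote by $T_j$. Symmetry of the third moments gives $\sum_j|T_ju|^2\le|T(u)|^2$. Hence $\sum_{j\le f}T_j^2$ has operator norm at most $C$ and trace at most $Cf$. In addition,

$$u\cdot\sum_{j\le f}T_je_j=\mathrm{tr}\{T(u)P\},\qquad\mathrm{tr}(Q\Delta A)=\mathrm{cov}(X^{\mathrm T}QX,X^{\mathrm T}PX)-2\,\mathrm{tr}(Q\Sigma P\Sigma).$$

Since $|P|=f^{1/2}$, these facts imply

$$\sum_{j\le f}|T_j|^2\le Cf,\qquad\Big|\sum_{j\le f}T_j^2\Big|+\Big|\sum_{j\le f}T_je_j\Big|+|\Delta A|\le Cf^{1/2}.\tag{B7}$$

*Step 2: the exit time.* Let $B_s$ be standard Brownian motion in $\mathbb R^f$, let $\theta_s=n^{-1/2}B_s$, and let $\tau$ be the exit time of $\theta_s$ from $\mathcal O$. On $\mathcal O$ we have $|A^2|\le1$ and $|A^3|\le1$. Using $\mathrm{tr}(AT_jAT_j)\le\mathrm{tr}(A^2T_j^2)$ and (B7),

$$\Delta\,\mathrm{tr}A^4\le4\,\mathrm{tr}(A^3\Delta A)+12\,\mathrm{tr}\Big(A^2\sum_{j\le f}T_j^2\Big)\le Cf^{1/2}.$$

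Itô's formula gives $E\,\mathrm{tr}A(\theta_{1\wedge\tau})^4\le Cf^{1/2}/n$. At the exit time the trace equals $4^{-4}$. Therefore $\mathrm{pr}(\tau\le1)\le Cf^{1/2}/n\le1/32$, provided that $c$ is small.

*Step 3: the mean and the cumulant function.* For a smooth function $R$ with values in a Euclidean space, write $[R]=\sup_{s\le1}\|R(\theta_{s\wedge\tau})\|_2$. If $R(0)=0$, Itô's formula and isometry give

$$[R]\le n^{-1/2}[\nabla R]+n^{-1}[\Delta R].$$

We apply this four times, using (B7) and the earlier rows of the following table.

| $R$ | Bound on norm of $\nabla R$ | $\Delta R$ | Bound on $[R]$ |
|---|---|---|---|
| $A$ | $Cf^{1/2}$ | $\Delta A$ | $C(f/n)^{1/2}$ |
| $m(\theta)-\theta$ | $\lvert A\rvert$ | $\sum_{j\le f}T_je_j$ | $Cf^{1/2}/n$ |
| $\mathrm{tr}(PA)$ | $\lvert\sum_{j\le f}T_je_j\rvert$ | $\mathrm{tr}(P\Delta A)$ | $C\{(f/n)^{1/2}+f/n\}$ |
| $\Lambda(\theta)-\lvert\theta\rvert^2/2$ | $\lvert m(\theta)-\theta\rvert$ | $\mathrm{tr}(PA)$ | $Cn^{-1}\{(f/n)^{1/2}+f/n\}$ |

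Also $E|\theta_1|^2=f/n$. By Markov's inequality and Step 2, the second and third assertions of (ii) hold at $t=B_1$ with probability at least $15/16$.

*Step 4: the segment.* For fixed $s\in[0,1]$, the point $s\theta_1$ has the law of $\theta_{s^2}$, so it lies in $\mathcal O$ with probability at least $1/2$. The Gaussian isoperimetric inequality gives

$$\mathrm{pr}\{\mathrm{dist}(s\theta_1,\mathcal O)>c_2/2\}\le\exp(-c_2^2n/8).$$

On the event in Step 3, $|\theta_1|\le Cn^{1/2}$. A fixed grid of at most $Cn^{1/2}$ values of $s$ then approximates the whole segment to within $c_2/2$. By a union bound, outside a further event of probability at most $Cn^{1/2}e^{-cn}\le1/16$, the segment lies within distance $c_2$ of $\mathcal O$. This gives the first assertion. Since $B_1$ has law $\gamma$, part (ii) follows. ∎

### B.6. Proof of Lemma A4

*(i)* The set $\mathcal S=\mathcal C(u,v)\cap\{-\mathcal C(u,v)\}$ is symmetric, and $\gamma(\mathcal S)\ge1-2\delta$. For $t\in\mathcal S$,

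$$p(u+t\mid v)\ge e^{-2\varepsilon-|u|^2/2-t\cdot u}\gamma(t).$$

For every $\eta\in\mathbb R^f$, it follows that

$$e^{\varphi(\eta,v)}\ge\int_{\mathcal S}e^{\eta\cdot(u+t)}p(u+t\mid v)\,dt\ge e^{\eta\cdot u-|u|^2/2-2\varepsilon}\int_{\mathcal S}e^{(\eta-u)\cdot t}\gamma(t)\,dt.$$

By symmetry, the last integral equals $\int_{\mathcal S}\cosh\{(\eta-u)\cdot t\}\gamma(t)\,dt\ge1-2\delta$. Taking logarithms and the supremum over $\eta$ proves (i).

*(ii)* For $t\in\mathcal D(v)$, we have $t\cdot u-\varphi(t,v)\ge|u|^2/2-|u-t|^2/2-\varepsilon$. Take the supremum over such $t$. ∎

### B.7. Proof of Lemma A5

Assume that $n\ge2$. Let $S_j=Y_1+\dots+Y_j$ and $D_j=2n^{-1}Y_j\cdot S_{j-1}$. Then

$$|U|^2-f=n^{-1}\sum_j(|Y_j|^2-f)+\sum_jD_j.\tag{B8}$$

The $D_j$ are martingale differences with total variance $\sigma^2=2f(1-1/n)$. The sum of their conditional variances is $\hat\sigma^2=4n^{-2}\sum_j|S_{j-1}|^2$.

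Each $j^{-1/2}S_j$ is log-concave with identity covariance, so (B1) gives $\mathrm{var}(|S_j|^2)\le Cj^2f$. Hence

$$\mathrm{var}(\hat\sigma^2)\le Cf,\qquad\sum_jED_j^4\le Cn^{-4}\sum_jE|S_{j-1}|^4\le Cf^2/n.$$

The theorem of Heyde & Brown (1970) bounds the Kolmogorov distance between $\sigma^{-1}\sum_jD_j$ and $N(0,1)$ by

$$C\Big[\sigma^{-4}\Big\{\sum_jED_j^4+\mathrm{var}(\hat\sigma^2)\Big\}\Big]^{1/5}\le C(n^{-1}+f^{-1})^{1/5}.$$

The first term on the right of (B8) has variance at most $Cf/n$. It therefore exceeds $n^{-1/3}f^{1/2}$ in absolute value with probability at most $Cn^{-1/3}$. Replacing $\sigma^2$ by $2f$ changes the normal distribution function by at most $C/n$. Finally, the Berry–Esseen theorem shows that $(\chi_f^2-f)/(2f)^{1/2}$ is within $Cf^{-1/2}$ of $N(0,1)$ in Kolmogorov distance. Combining these bounds proves the lemma. ∎
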